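\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\Large\bf On tensor field inflation without tuned initial values\\ in General Relativity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent A model is constructed in which inflation is driven by one symmetric tensor field, minimally coupled to Einstein gravity. Kazarian's tensor field model needs the initial condition ${\phi^0}_0\approx-{\phi^\alpha}_\alpha$ ($\alpha=1,2,3$, no sum), and we show that this configuration is unstable there. With a kinetic term adapted to positive definite tensors, it becomes an attractor. This is proved for the nonlinear Bianchi I equations, with all ten components and their back reaction, for every sufficiently flat potential, with an explicit basin and decay rate. For a coupling allowed by the speed of gravitational waves, the initial ratio $-{\phi^0}_0/{\phi^1}_1$ may lie anywhere between $10^{-8}$ and $10^{8}$. None of the twelve linear modes is a ghost or has a gradient instability. In an explicit example inflation ends, and the scalar spectral index is $0.965$.
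\end{abstract}

\noindent Inflation is usually attributed to scalar fields [1,2], and fields with indices have proved harder to use. Vector inflation [3] suffers from ghosts [4], which can be avoided in more elaborate theories [5]. Three-forms can drive inflation [6]. So can antisymmetric two-tensors [7], although ghosts remain an issue for them [8]. Symmetric tensors have well-known consistency problems when coupled to gravity [9]. In inflation they have mostly been treated as spectators of a separate inflaton, either in bimetric gravity [10] or in an effective theory with a preferred foliation [11].

Kazarian [12] proposed that a symmetric tensor with a Lagrangian of the Fierz--Pauli type could itself supply the vacuum energy. He found inflation only when the field starts close to
\begin{equation}
{\phi^i}_k=b\,\diag(-1,1,1,1). \tag{1}
\end{equation}
His analysis was restricted to isotropic configurations and relied on approximate and numerical solutions.

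The closest results on removing such a condition concern the aether, a unit timelike vector [13]. Carroll, Dulaney, Gresham and Tam [14] stressed that a sigma-model kinetic term gives it positive energy in flat space. We carry this idea over to a tensor with no norm constraint. The aether aligns with the cosmological frame at linear order [15]. Carruthers and Jacobson [16] studied the nonlinear problem for a cosmological constant and a tilt along a principal axis, and found a finite basin of attraction from phase portraits. As they note, Wald's no-hair theorem [17] does not apply, since its energy conditions need not hold.

To our knowledge, the model below is the first in which a symmetric tensor alone drives inflation with a proved nonlinear attractor, an exit and stable perturbations. It contains the aether of [14] as a subsector, so the proof also gives an explicit basin for that aether, with arbitrary direction of the tilt.

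We write $M^2=1/8\pi G$, $H=\dot a/a$, $N=\ln a$ and $\epsilon_H=-\dot H/H^2$. Latin indices run from 0 to 3 and Greek indices from 1 to 3. For matrices, $A\cdot B=\tr A^TB$ and $|A|^2=A\cdot A$, while $\|A\|$ is the operator norm.

\medskip
We first explain why we change the Lagrangian of [12]. For ${\phi^i}_k=\diag(b+\varepsilon,b,b,b)$ and flat spatial sections, its reduced action (Eq.~(10) there) has the Lagrangian
\[
\tfrac32a^3\left[-2M^2H^2-\dot b^2+H\varepsilon(2\dot b+\dot\varepsilon)-m^2b(2b+\varepsilon)\right].
\]
Varying $\varepsilon$, and restoring and varying the lapse, we get
\begin{equation}
\begin{gathered}
2H\dot b=\varepsilon(\dot H+3H^2)+m^2b,\\
2M^2H^2+\dot b^2-H\varepsilon(2\dot b+\dot\varepsilon)=m^2b(2b+\varepsilon).
\end{gathered}\tag{2}
\end{equation}
The second equation is the Friedmann constraint, which is not among the field equations of [12]. Put $q=-2-\varepsilon/b$ and $\nu=d\ln|b|/dN$. Then (1) means $q=0$, and the inflationary range given in [12] is $q\ge0$. Eliminating $m^2$ from (2) gives
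\begin{equation}
\frac{dq}{dN}=(3-\epsilon_H)q+\frac{2M^2/b^2+\nu^2-\nu q^2}{2+q}. \tag{3}
\end{equation}
Since $\nu^2-\nu q^2\ge-q^4/4$, we have $dq/dN\ge23q/12$ whenever $0\le q\le1$ and $\epsilon_H<1$. A solution that stays in this range for 60 e-folds must start with $q\le e^{-115}\approx10^{-50}$.

\medskip
In signature $(-,+,+,+)$ the tensor (1) with $b>0$ has positive definite components $\phi_{ik}$. We therefore let $\phi_{ik}$ be an arbitrary positive definite tensor and take
\begin{equation}
L=\frac{M^2}{2}R-\frac{f^2}{8}\tr\left(\phi^{-1}\nabla_l\phi\;\phi^{-1}\nabla^l\phi\right)-V(\phi). \tag{4}
\end{equation}
Here $\phi$ is the matrix of the components $\phi_{ik}$ in an orthonormal frame, and $f$ is a mass scale. We define
\[
c=f^2/M^2<\tfrac12,\qquad M_T^2=M^2-2f^2,\qquad M_C^2=M^2+f^2 .
\]
Because $\phi$ is definite, there is an orthonormal frame in which $\phi=\diag(e^{2\chi_0},\dots,e^{2\chi_3})$. We take $V$ to be a smooth symmetric function of the four $\chi_i$.

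The kinetic term assigns to a variation $\delta\phi=2\phi^{1/2}T\phi^{1/2}$ the length $|\delta\phi|_\phi=|T|$. This is the standard metric of $GL(4,\mathbb R)/O(4)$ [18], which is both Lorentz invariant and positive definite. In Minkowski space the energy density is thus $\frac12f^2\sum_l|\partial_l\phi|_\phi^2+V$, and it is nonnegative if $V\ge0$.

In a given frame we separate the size of the tensor from its shape $\hat\phi$:
\begin{equation}
\begin{gathered}
\phi=e^{\psi/f}\hat\phi,\qquad \hat\phi=e^{2X},\\
X_{00}=\tfrac34\Delta,\qquad X_{0\alpha}=\theta_\alpha,\qquad
X_{\alpha\beta}=-\tfrac14\Delta\,\delta_{\alpha\beta}+s_{\alpha\beta},\qquad \tr s=0 .
\end{gathered}\tag{5}
\end{equation}
Then $f^2|\delta\phi|_\phi^2=\delta\psi^2+f^2|\delta\hat\phi|_{\hat\phi}^2$, and condition (1) reads $X=0$. The space of shapes is complete and simply connected, and its geodesics from $X=0$ are the rays in $X$. The distance from (1) is therefore $r=|X|$. The sectional curvatures are $-|[T_1,T_2]|^2$ for orthonormal $T_1,T_2$ [18]; diagonalizing $T_1$ shows that they lie in $[-2,0]$. Below, $\grad$ is the gradient on this space.

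We choose the general Bianchi I metric,
\begin{equation}
ds^2=-dt^2+\sum_\alpha\left({e^\alpha}_\beta(t)\,dx^\beta\right)^2,\qquad
a^3=\det e,\qquad \dot e\,e^{-1}=K+\Omega, \tag{6}
\end{equation}
with $K$ symmetric and $\Omega$ antisymmetric. We write $K=H+\sigma$, where the shear $\sigma$ is traceless. All ten components of $\phi(t)$ are kept. Let $B_\alpha$ be the boost generator, with entries 1 in positions $(0,\alpha)$ and $(\alpha,0)$. In the frame (6),
\[
\nabla_0\phi=\dot\phi-[\Omega,\phi],\qquad \nabla_\beta\phi=-K_{\alpha\beta}(B_\alpha\phi+\phi B_\alpha).
\]
Let $Y_\alpha^\pm$ be the symmetric and antisymmetric parts of $Y_\alpha=\phi^{1/2}B_\alpha\phi^{-1/2}$. The variation $B_\alpha\phi+\phi B_\alpha$ corresponds to $T=Y_\alpha^+$. In an eigenbasis of $X$, with eigenvalues $x_i$ and $y_{ik}=x_i-x_k$, we have $(Y_\alpha)_{ik}=(B_\alpha)_{ik}e^{y_{ik}}$. Hence $Y_\alpha^+\cdot Y_\beta^+=2(\delta_{\alpha\beta}+D_{\alpha\beta})$, where
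\begin{equation}
D_{\alpha\beta}=\tfrac12Y_\alpha^-\cdot Y_\beta^-
=\tfrac12\sum_{i,k}(B_\alpha)_{ik}(B_\beta)_{ik}\sinh^2y_{ik},\qquad Q=\tr D. \tag{7}
\end{equation}
The matrices $D$ and $\partial_rD$ are positive semidefinite. The action reduces to $\int a^3\ell\,dt$, with
\begin{equation}
\begin{gathered}
\ell=\tfrac12K\cdot\mathcal GK-f^2\tr(K^2D)
+\tfrac12f^2\big|\dot{\hat\phi}-[\Omega,\hat\phi]\big|_{\hat\phi}^2+\tfrac12\dot\psi^2-V,\\
\mathcal GK=M_T^2\sigma-2M_C^2H .
\end{gathered}\tag{8}
\end{equation}
The second term of $\ell$ is responsible for the attractor. Under isotropic expansion it acts as a potential $f^2H^2Q$ for the shape, and we shall see that its only critical point is (1).

As in [16], it is convenient to use momenta. Define $\bar K=\bar H+\bar\sigma$, with $\bar\sigma$ traceless, and the antisymmetric matrix $J$ by
\begin{equation}
\mathcal G\bar K=\frac{\partial\ell}{\partial K}=\mathcal GK-f^2(KD+DK),\qquad
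J=\frac{\partial\ell}{\partial\Omega}. \tag{9}
\end{equation}
A homogeneous shift drops out of the action, and variation of the lapse gives $\ell=-2V$. Under $\delta e=\xi e$ we have $\delta(K+\Omega)=\dot\xi+[\xi,K+\Omega]$. After varying, we rotate the frame so that $\Omega=0$. The matrix $\Pi=\mathcal G\bar K+J$ then obeys $\dot\Pi+3H\Pi+[K,\Pi]=\ell$. By invariance under rotations of the frame, the antisymmetric part of this equation follows from the equation for $\hat\phi$. The field equations are therefore
\begin{equation}
\begin{gathered}
\dot{\bar K}+3H\bar K=\frac{V}{M_C^2}-\frac{[K,J]}{M_T^2},\qquad
\ddot\psi+3H\dot\psi=-V_\psi,\\
\mathcal D_t\dot{\hat\phi}+3H\dot{\hat\phi}=-\grad\tr(K^2D)-f^{-2}\grad V,\\
3M_C^2\bar H^2=V+\tfrac12\dot\psi^2+\tfrac12M_T^2|\bar\sigma|^2
+f^2\left[\tfrac12\big|\dot{\hat\phi}\big|_{\hat\phi}^2+\tr(\bar KKD)\right].
\end{gathered}\tag{10}
\end{equation}
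Here $\mathcal D_t$ is the covariant derivative in the space of shapes, and the gradient is taken at fixed $K$.

\medskip
To control these equations far from (1) we need three geometric estimates. The first bounds $r$ by $Q$. Write $Q=\sum\omega_{ik}\sinh^2y_{ik}$ with $\omega_{ik}=\frac12\sum_\alpha(B_\alpha)_{ik}^2$. Then $\sum\omega_{ik}=3$, and (5) gives
\[
\sum\omega_{ik}y_{ik}^2=\tfrac12\sum_\alpha|[X,B_\alpha]|^2=3\Delta^2+2|\theta|^2+|s|^2=r^2+\tfrac94\Delta^2 .
\]
The function $\sinh^2\sqrt z$ is convex and increasing, so Jensen's inequality yields
\begin{equation}
Q\ge3\sinh^2(r/\sqrt3)\ge r^2. \tag{11}
\end{equation}

The second estimate measures the restoring force. We have $r\partial_rQ=\sum\omega_{ik}\,y_{ik}\sinh2y_{ik}$. As a function of $\sinh^2y$, the quantity $y\sinh2y$ is convex, because its derivative $1+2y\coth2y$ increases. Define $\bar y\ge0$ by $3\sinh^2\bar y=Q$. Jensen's inequality gives $r\partial_rQ\ge2Q\,\bar y\coth\bar y$, and $\bar y\ge r/\sqrt3$ by (11). Thus $\partial_rQ\ge(2/\sqrt3)\,Q\coth(r/\sqrt3)$. It follows that the smooth function $\Psi=3\ln\cosh(r/\sqrt3)$ satisfies
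\begin{equation}
\Psi_r\,\partial_rQ\ge2Q,\qquad 0\le\Psi\le\tfrac12Q,\qquad
0\le\Psi_r\le\sqrt Q,\qquad \mathrm{Hess}\,\Psi\le\sqrt6 . \tag{12}
\end{equation}
For the last bound, the radial eigenvalue is $\Psi_{rr}\le1$. By the Hessian comparison theorem for curvature $\ge-2$ [19], the transverse eigenvalues are at most $\Psi_r\sqrt2\coth(\sqrt2r)=\sqrt6\tanh(r/\sqrt3)\coth(\sqrt2r)\le\sqrt6$.

The third estimate controls the back reaction. From $4D_{11}+2=\tr(\phi B_1\phi^{-1}B_1)$ we get $\delta D_{11}=\tr(T[Y_1^-,Y_1^+])$, and so $|\delta D_{11}|\le4|T|\sqrt{D_{11}(1+D_{11})}$. Given a symmetric matrix $C$, we apply this along its principal axes and use the Cauchy--Schwarz inequality. This proves the first of the bounds
\begin{equation}
|\tr(C\,\delta D)|\le4\|C\|\,|T|\sqrt{Q(3+Q)},\qquad
|J|\le2\sqrt2f^2\big|\dot{\hat\phi}\big|_{\hat\phi}\sqrt{Q(3+Q)} . \tag{13}
\end{equation}
For the second, any $\Omega$ with $|\Omega|=\sqrt2$ equals $[B_1,B_2]$ in suitable axes. The length of the variation $[\Omega,\phi]$ is then the norm of the symmetric part of $[Y_1,Y_2]$, which is
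\[
\left|[Y_1^+,Y_2^-]+[Y_1^-,Y_2^+]\right|
\le4\sqrt{(1+D_{11})D_{22}}+4\sqrt{D_{11}(1+D_{22})}\le4\sqrt{Q(3+Q)} .
\]
The bound on $J$ now follows from (8) and (9).

\medskip
We turn to the inflationary stage. Suppose that for $\psi$ in a closed interval $I$, possibly unbounded, the potential is flat in the sense that
\begin{equation}
V>0,\qquad M_C|V_\psi|\le\eta V\quad(\eta\le0.1),\qquad M_C^2\,|\grad V|\le0.1f^2rV. \tag{14}
\end{equation}
These conditions play the role of the usual bounds on the slope and curvature of an inflaton potential. For $\bar H>0$ let $d\tau=\bar H\,dt$, with $\tau=0$ initially, and denote $d/d\tau$ by a prime. Introduce
\begin{gather*}
\kappa=\frac K{\bar H},\qquad \bar\kappa=\frac{\bar K}{\bar H}=1+\Sigma,\qquad h=\frac H{\bar H},\qquad
\lambda=\frac V{M_C^2\bar H^2},\qquad j=\frac J{M_T^2\bar H},\\
w=\psi'/M_C,\qquad v=\tfrac12\hat\phi^{-1/2}\hat\phi'\hat\phi^{-1/2},\qquad Z=|v|^2+Q .
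\end{gather*}
The matrix $v$ represents the velocity of the shape, and $Z$ measures the total deviation from (1). Equations (10) give $\bar H'/\bar H=\lambda-3h$ and, without approximation,
\begin{equation}
\begin{gathered}
\Sigma'=-\lambda\Sigma-[\kappa,j],\qquad w'=-\lambda\left(w+M_CV_\psi/V\right),\\
\mathcal D_\tau v=-\lambda v-\grad\tr(\kappa^2D)+F,\qquad F=-\frac{\lambda M_C^2}{f^2V}\grad V,\\
3-\lambda=\tfrac12w^2+\frac{M_T^2}{2M_C^2}|\Sigma|^2+\frac c{1+c}\left[\tfrac12|v|^2+\tr(\bar\kappa\kappa D)\right].
\end{gathered}\tag{15}
\end{equation}

Consider an interval of time on which $\psi\in I$ and
\begin{equation}
|\Sigma|\le0.02,\qquad |w|\le0.1,\qquad c\,(3+Z)^{3/2}\le10^{-3}. \tag{16}
\end{equation}
We shall show that these bounds are preserved. They imply $c<2\cdot10^{-4}$ and $cZ\le10^{-3}$. Equation (9) then determines $\kappa$ uniquely, with $|\kappa-\bar\kappa|\le2.001\,cQ\|\kappa\|$. Together with (11) and (13)--(15), this gives in turn
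\begin{equation}
\begin{gathered}
|\kappa-\bar\kappa|\le3cQ,\qquad \|\kappa-1\|\le|\kappa-1|\le0.023,\qquad \|\kappa^2-\bar\kappa^2\|\le7cQ,\\
|\lambda-3|\le0.01,\qquad |j|\le0.002,\qquad |\Sigma'|\le0.061,\qquad |F|\le0.31\sqrt Q .
\end{gathered}\tag{17}
\end{equation}
Let $E=\frac12|v|^2+\tr(\bar\kappa^2D)$. By (15),
\[
E'=-\lambda|v|^2+\tr\left[(\bar\kappa^2-\kappa^2)D'\right]+\tr\left[(\bar\kappa^2)'D\right]+v\cdot F .
\]
By (13), the second term is at most $28cQ\sqrt{3+Q}\,|v|\sqrt Q\le0.03|v|\sqrt Q$. The third is at most $2\|\bar\kappa\||\Sigma'|Q\le0.13Q$. Thus
\begin{equation}
E'\le-2.99|v|^2+0.34|v|\sqrt Q+0.13Q. \tag{18}
\end{equation}
Next, we use (12), $\kappa^2\ge0.95$ and $\partial_rD\ge0$ to obtain
\begin{equation}
\begin{aligned}
\Psi''+3\Psi'&=\mathrm{Hess}\,\Psi(v,v)+(3-\lambda)\Psi'-\Psi_r\tr(\kappa^2\partial_rD)+F\cdot\grad\Psi\\
&\le\sqrt6\,|v|^2+0.01|v|\sqrt Q-1.9Q+0.31Q .
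\end{aligned}\tag{19}
\end{equation}
Now put $W=E+\frac12\Psi'+\frac32\Psi$. We have $0.96Q\le\tr(\bar\kappa^2D)\le1.05Q$. Also, $\frac12|\Psi'|\le\frac12|v|\sqrt Q$ is bounded both by $\frac18|v|^2+\frac12Q$ and by $\frac12|v|^2+\frac18Q$. Hence $Z/3\le W\le|v|^2+2Q\le2Z$. Adding half of (19) to (18), we find
\begin{equation}
W'\le-1.76|v|^2+0.35|v|\sqrt Q-0.66Q\le-|v|^2-0.6Q\le-0.3W. \tag{20}
\end{equation}
Therefore $Z\le6Z_0e^{-0.3\tau}$, where the subscript 0 marks initial values. The remaining equations in (15) give
\begin{equation}
|\Sigma|'\le-2.9|\Sigma|+cQ,\qquad
|w|\le|w_0|\,e^{-\int\lambda d\tau}+\eta\left(1-e^{-\int\lambda d\tau}\right). \tag{21}
\end{equation}
So if (16) holds strictly at the start, with $6Z_0$ in place of $Z$, none of its bounds can be reached later. For finite $\tau$ the solution stays in a compact set on which the equations are regular, since $\bar H^2=V/\lambda M_C^2$. It thus continues for as long as $\psi\in I$.

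It remains to check that the expansion is quasiexponential. By (13) and (16), $c|D'|\le0.002$. Differentiating (9) gives $|\kappa'-\Sigma'|\le2.001\,c\,(Q|\kappa'|+\|\kappa\||D'|)$, and hence $|\kappa'-\Sigma'|\le0.005$. Since $h=\frac13\tr\kappa$, we get $|h-1|\le0.002$ and $|h'|\le0.003$. Then $\epsilon_H=(3h-\lambda)/h-h'/h^2$ is smaller than $0.02$ in modulus. We have proved the main result.

\medskip
\noindent{\it Let the potential satisfy (14) on $I$. Let a solution of (10) start with $\psi_0\in I$, $\bar H_0>0$ and
\begin{equation}
|\Sigma_0|<0.02,\qquad |w_0|<0.1,\qquad c\,(3+6Z_0)^{3/2}<10^{-3}. \tag{22}
\end{equation}
Then, until $\psi$ leaves $I$, the solution exists, $|dN/d\tau-1|\le0.002$, and
\begin{equation}
\begin{gathered}
|\epsilon_H|<0.02,\qquad r^2+|v|^2\le Z\le6Z_0e^{-0.3\tau},\\
|\Sigma|\le(|\Sigma_0|+3cZ_0)e^{-0.3\tau},\qquad |\psi-\psi_0|\le(0.034+\eta\tau)M_C .
\end{gathered}\tag{23}
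\end{equation}
In particular, the Universe inflates and becomes isotropic, and the tensor approaches the form (1) exponentially.}

\medskip
The last two bounds in (23) come from integrating (21), and the last one bounds the duration of inflation from below. For isotropic data, $\Sigma=0$ and $Q=\frac34(\rho+\rho^{-1}-2)$, where $\rho=-{\phi^0}_0/{\phi^1}_1=e^{2\Delta}$. With $c=10^{-16}$, condition (22) allows $Z_0\le7.7\cdot10^7$. A field starting at rest may then have any $\rho$ between $10^{-8}$ and $10^{8}$. We do not claim that (22) is optimal. Some restriction is to be expected, because the kinetic coefficient $M^2-2f^2\cosh^2\Delta$ of the shear in (8) changes sign at $Q\sim1/c$. The same degeneracy occurs for the aether [16].

\medskip
We now give a potential for which inflation also ends. It is a tensor version of the familiar polynomial plateaus [20]:
\begin{equation}
V=V_0\left[1-(1+z)^{-3}\right],\qquad
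z=\frac{f^2}{\mu^2}\sum_i\chi_i^2=\frac{\psi^2+f^2d^2}{\mu^2},\qquad \mu\le M/2, \tag{24}
\end{equation}
where $d^2=\sum_i(\chi_i-\psi/2f)^2$. In a frame that diagonalizes $\phi$, first-order perturbation theory gives $\delta(d^2)=2\sum_i(\chi_i-\psi/2f)T_{ii}$. Hence $|\grad d^2|=2d$, and $d\le r$ because $d=0$ at $X=0$. Since $V_z/V\le3/z^4$, for $\psi>0$ we obtain
\begin{equation}
0<\frac{V_\psi}V\le\frac{6\mu^6}{\psi^7},\qquad \frac{|\grad V|}V\le\frac{6\mu^6f^2r}{\psi^8}. \tag{25}
\end{equation}
Thus (14) holds on $I=[\psi_*,\infty)$, where $\psi_*^8=60\mu^6M_C^2$.

Every solution obeying (22) reaches $\psi_*$. If it did not, (15) would give $w\le0.1e^{-2.99\tau}$ for all $\tau$, so $\psi$ would be bounded. Then $V_\psi/V$ would have a positive lower bound, and $w$ would eventually stay below a negative constant, which is a contradiction. By (23), $Z$ and $\Sigma$ at the moment of arrival tend to zero uniformly as $\psi_0\to\infty$. In the limit the later motion obeys
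\begin{equation}
X=0,\qquad\sigma=0,\qquad 3M_C^2H^2=\tfrac12\dot\psi^2+V,\qquad \ddot\psi+3H\dot\psi+V_\psi=0, \tag{26}
\end{equation}
starting from $\psi_*$ with $-0.1\le w\le0$. Each such solution crosses $\psi=0$. Otherwise $\psi$ would decrease monotonically to zero with $H\to0$, which is impossible at an underdamped quadratic minimum. At the crossing $\epsilon_H=3$. By continuous dependence on this compact family of data, {\it inflation ends for all data (22) once $\psi_0$ is large enough.}

For this potential the restrictions on the initial shear and on $\dot\psi$ can also be removed. Fix $M$, $V_0$, $\mu$ and any compact set of initial values of $(\hat\phi,\dot{\hat\phi},\dot\psi,\sigma)$, with $H>0$ determined by the constraint. Let $c\to0$ and $\psi_0\to\infty$. By (13) and (25), equations (10) converge, uniformly on compact sets, to
\begin{gather*}
\dot K+3HK=V_0/M^2,\qquad \ddot\psi+3H\dot\psi=0,\\
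\mathcal D_t\dot{\hat\phi}+3H\dot{\hat\phi}=-\grad\tr(K^2D),
\end{gather*}
with $3M^2H^2\ge V_0$. Here $\sigma$ and $\dot\psi$ decay as $a^{-3}$. At some time $t_1$, common to the whole set, we therefore have $|\Sigma|<0.01$ and $|w|<0.05$.

The shape cannot blow up in this limiting system. The matrix $K$ has fixed principal axes, and each $a^3K_\alpha$ increases strictly, where $K_\alpha$ are its eigenvalues. Just before any given time, each $K_\alpha$ is thus either negative or bounded below by a positive constant. On such an interval $\mathcal E=\frac12|\dot{\hat\phi}|_{\hat\phi}^2+\sum K_\alpha^2D_{\alpha\alpha}$ obeys
\[
\dot{\mathcal E}=-6H\mathcal E+\frac{2V_0}{M^2}\sum_\alpha K_\alpha D_{\alpha\alpha}\le\mathrm{const}\cdot\mathcal E .
\]
The speed stays finite, and the motion continues because the space of shapes is complete. Hence $Z(t_1)$ is bounded on the compact set, and by continuity the full system satisfies (22) at $t_1$. Therefore {\it every compact set of expanding Bianchi I data leads to inflation, alignment and exit, provided that $c$ is small enough and $\psi_0$ is large enough.}

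\medskip
Next we consider inhomogeneous perturbations of (26), for a general potential and with the metric perturbations included. Choose the time axis of the frame along the timelike unit eigenvector $u^i$ of ${\phi^i}_k$, so that $\theta=0$ in (5). The boost part of the connection is then $\nabla_lu^\alpha$. It contributes only to the $(0,\alpha)$ entries of $\nabla_l\phi$, which are orthogonal to the other entries. By (7), it gives the term $-f^2(\delta_{\alpha\beta}+D_{\alpha\beta})\nabla_lu^\alpha\nabla^lu^\beta$, with $D=\sinh^2(\Delta-s)$. By symmetry, $V=V(\psi)+\frac12f^2m_s^2(\psi)\,(\frac34\Delta^2+|s|^2)+\dots$. To second order, therefore, $L=L_1+L_2$, where
\begin{equation}
\begin{aligned}
L_1&=\tfrac12M^2R-f^2\nabla_lu_k\nabla^lu^k-\tfrac12(\partial\psi)^2-V(\psi),\\
L_2&=\tfrac38f^2\left[\dot\Delta^2-(p^2+8H^2+m_s^2)\Delta^2\right]
+\tfrac12f^2\left[|\dot s|^2-(p^2+2H^2+m_s^2)|s|^2\right],
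\end{aligned}\tag{27}
\end{equation}
and $p$ is the physical wave number. Condition (14) gives $|m_s^2|\le0.3H^2$, so the six modes of $L_2$ have positive kinetic, gradient and mass terms. Five of them form a spin-2 field on the slices, of the kind considered in [11].

The part $L_1$ is Einstein-aether theory with $c_1=2c$ and $c_2=c_3=c_4=0$, plus a canonical scalar. Its perturbations are known [21,22], and we give the quadratic Lagrangians for completeness. For gravitational waves $\gamma_{\alpha\beta}$ one has $\frac18(M_T^2|\dot\gamma|^2-M^2p^2|\gamma|^2)$. For a transverse tilt $\mathbf u$ and a transverse shift $-\mathbf n$ on flat slices one has
\[
f^2\left[\dot{\mathbf u}^2-(p^2+2H^2)\mathbf u^2\right]-f^2p^2\,\mathbf n\cdot\mathbf u+\tfrac14M_T^2p^2\mathbf n^2 .
\]
Eliminating $\mathbf n$ multiplies the gradient term of $\mathbf u$ by $(1-c)/(1-2c)>0$.

For scalar modes we use slices orthogonal to $u$, with lapse $1+A$ and spatial metric $a^2e^{2\zeta}\delta_{\alpha\beta}$. Let $\varphi=\delta\psi$ and $P=\dot\zeta-HA$, and let $\beta$ be minus the divergence of the shift. The quadratic Lagrangian is
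\begin{equation}
\begin{aligned}
&-f^2\beta^2-\beta\,(2M_C^2P+\dot\psi\varphi)-3M_C^2P^2+\tfrac12(\dot\varphi-\dot\psi A)^2+f^2p^2A^2\\
&\quad+M^2p^2(\zeta^2+2A\zeta)-\tfrac12(p^2+V_{\psi\psi})\varphi^2-V_\psi A\varphi-3\dot\psi\varphi\dot\zeta .
\end{aligned}\tag{28}
\end{equation}
After $\beta$ is eliminated, the terms quadratic in $(\dot\zeta,\dot\varphi,A)$ are
\[
\frac{M_C^2M_T^2}{f^2}(\dot\zeta-HA)^2+\tfrac12(\dot\varphi-\dot\psi A)^2+f^2p^2A^2 .
\]
This form is positive definite for every $p>0$. So is the kinetic matrix left after eliminating $A$, being its Schur complement. At large $p$ we have $A\to-\zeta/c$, and the leading terms of (28) are
\[
\frac{M_C^2M_T^2}{f^2}\dot\zeta^2-M^2\frac{1-c}{c}\,p^2\zeta^2+\tfrac12(\dot\varphi^2-p^2\varphi^2).
\]
We have now counted twelve modes, two for the metric and ten for the tensor (Table 1). {\it For $0<c<\frac12$, none of them is a ghost at any wavelength, and all have positive squared propagation speeds.} Some speeds exceed unity by $O(c)$, as for the minimally coupled aether [14].

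\medskip
Observations restrict the parameters. If ordinary matter couples only to the metric, the bound $c_T-1\le7\cdot10^{-16}$ on the speed of gravitational waves [23] requires $c\le7\cdot10^{-16}$. Since $L_2$ decouples, the primordial spectra are those of $L_1$. It was shown in [22] that the adiabatic curvature perturbation is conserved outside the horizon, and that for constant small $\epsilon_H$ its power is $H^2/8\pi^2M_C^2\epsilon_H$, up to a relative correction $O(c\,\epsilon_H)$. The isocurvature mode does not grow if $(c_1+3c_2+c_3)/(c_1+c_4)\ge-1$ [22], and here this ratio equals 1. For the potential (24) with $\mu\ll M$, at leading order in slow roll and $N_*$ e-folds before the end,
\begin{equation}
N_*=\frac{\psi^8}{48\mu^6M^2},\qquad n_s=1-\frac7{4N_*},\qquad
\epsilon_H=\frac{18\,(\mu/M)^{3/2}}{(48N_*)^{7/4}} . \tag{29}
\end{equation}
Take $c=10^{-16}$, $\mu=10^{-4}M$ and $N_*=50$. Then $n_s=0.965$, and the tensor-to-scalar ratio is $16\epsilon_H\approx3.5\cdot10^{-10}$. The observed scalar power $2.1\cdot10^{-9}$ fixes $H\approx1.9\cdot10^{-9}M$, so the fluctuations of the shape at horizon crossing, $H/2\pi f\approx0.03$, are small. The index agrees with the Planck value $0.9649\pm0.0042$ [24]. Combinations that include ACT and DESI data prefer about $0.974$ [25], which would call for another potential in the class (14).

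The form ${\phi^i}_k=b\,\diag(-1,1,1,1)$, which had to be imposed in [12], is thus produced by the expansion itself. This requires the nonpolynomial kinetic term (4), and the flatness of the potential is assumed, as it is in scalar models. On the attractor the background coincides with that of a scalar inflaton; the tensor character shows in the approach to it and in the nine additional modes. The nonlinear results concern Bianchi I spacetimes, and inhomogeneities have been treated at linear order. Reheating and quantum corrections have not been studied.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Mode & Number & Squared speed & Long wavelengths\\
\hline
Gravitational waves & 2 & $1/(1-2c)$ & constant\\
Size of the tensor (adiabatic) & 1 & $1$ & constant\\
Longitudinal tilt & 1 & $(1-c)/[(1+c)(1-2c)]$ & $a^{-1}$\\
Transverse tilt & 2 & $(1-c)/(1-2c)$ & $a^{-1}$\\
Spin-2 part $s_{\alpha\beta}$ & 5 & $1$ & $a^{-1}$\\
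Eigenvalue ratio $\Delta$ & 1 & $1$ & $a^{-3/2}$, oscillating\\
\hline
\end{tabular}
\caption{Linear modes of the inflationary solution. The last column gives the dominant behavior outside the horizon in the limit $\epsilon_H\to0$, $m_s/H\to0$.}
\end{table}

\bigskip
\noindent{\bf References}

\begin{enumerate}
\item A.H. Guth, Phys. Rev. D 23, 347 (1981)
\item A.D. Linde, Phys. Lett. B 129, 177 (1983)
\item A. Golovnev, V. Mukhanov, V. Vanchurin, JCAP 06, 009 (2008)
\item B. Himmetoglu, C.R. Contaldi, M. Peloso, arXiv:0909.3524
\item R. Emami, S. Mukohyama, R. Namba, Y.-l. Zhang, arXiv:1612.09581
\item T.S. Koivisto, N.J. Nunes, Phys. Rev. D 80, 103509 (2009)
\item S. Aashish et al., arXiv:1808.04315; arXiv:1901.10959
\item {\it Scalar and vector modes in inflation with antisymmetric tensor field}, arXiv:2508.10159
\item C. Aragone, S. Deser, Nuovo Cim. B 57, 33 (1980)
\item M. Biagetti, E. Dimastrogiovanni, M. Fasiello, arXiv:1708.01587
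\item L. Bordin, P. Creminelli, A. Khmelnitsky, L. Senatore, arXiv:1806.10587
\item P.F. Kazarian, gr-qc/0005033
\item T. Jacobson, D. Mattingly, Phys. Rev. D 64, 024028 (2001)
\item S.M. Carroll, T.R. Dulaney, M.I. Gresham, H. Tam, arXiv:0812.1049; arXiv:0812.1050
\item E.A. Lim, Phys. Rev. D 71, 063504 (2005); S. Kanno, J. Soda, Phys. Rev. D 74, 063505 (2006)
\item I. Carruthers, T. Jacobson, arXiv:1011.6466
\item R.M. Wald, Phys. Rev. D 28, 2118 (1983)
\item S. Helgason, {\it Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press (1978)
\item P. Petersen, {\it Riemannian Geometry}, 3rd ed., Springer (2016)
\item R. Kallosh, A. Linde, arXiv:2202.06492
\item T. Jacobson, D. Mattingly, Phys. Rev. D 70, 024003 (2004)
\item C. Armendariz-Picon, N. Fari\~na Sierra, J. Garriga, JCAP 07, 010 (2010); arXiv:1003.1283
\item B.P. Abbott et al., Astrophys. J. Lett. 848, L13 (2017)
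\item Planck Collaboration, Astron. Astrophys. 641, A10 (2020)
\item T. Louis et al., arXiv:2503.14452
\end{enumerate}

\end{document}
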